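\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\gl}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\gs}{\sigma}
\newcommand{\gd}{\delta}
\newcommand{\gf}{\varphi}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Monotone systems without ergodicity]{Vanishing discount and homogenization for monotone systems of Hamilton-Jacobi equations without ergodicity}
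\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{systems of Hamilton-Jacobi equations, vanishing discount, homogenization, o-minimal structures}
\subjclass[2020]{35B40, 35B27, 35F50, 49L25}

\begin{document}

\begin{abstract}
We study monotone systems of Hamilton-Jacobi equations on the torus, assuming neither that the coupling is irreducible nor that the undiscounted system is solvable. We prove that the rescaled discounted solutions $\gl v^\gl$ converge to a limit $g$ in three settings: convex coercive systems, convex couplings added to arbitrary superlinear Hamiltonians, and tame (for instance semialgebraic) couplings with no convexity at all. In the third setting, and under a growth condition in the second, we prove periodic homogenization with fast coupling. For convex couplings the effective problem is a system with obstacles. For convex systems with piecewise linear coupling, $v^\gl-g/\gl$ converges as well. This fails for general convex systems, even when the ergodic problem has a solution.
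\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\I=\{1,\ldots,m\}$ and let $H=(H_i)_{i\in\I}$ be continuous on $\T^n\times\R^n\times\R^m$. This paper deals with the behavior, as $\gl\to0+$, of the viscosity solution $v^\gl$ of
\begin{equation}\tag{P$_\gl$}\label{Pl}
\gl v_i+H_i(x,Dv_i,v)=0\quad\text{in }\T^n,\ i\in\I,
\end{equation}
abbreviated as $\gl v+H[v]=0$. It also deals with the behavior, as $\ep\to0$ with $1/\ep\in\N$, of the solution $u^\ep$ of
\begin{equation}\tag{Q$_\ep$}\label{Qe}
u_i+H_i\Big(\frac x\ep,Du_i,\frac u\ep\Big)=f_i(x)\quad\text{in }\T^n,\ i\in\I .
\end{equation}
In \eqref{Qe} both the oscillations and the coupling are fast. When $f=0$ we have $u^\ep(x)=\ep v^\ep(x/\ep)$, so the second problem is a generalization of the first.

For one equation with $H$ independent of $u$, the theory has two levels. For every coercive $H$, the functions $\gl v^\gl$ converge to a constant $g$ and homogenization holds, by Lions, Papanicolaou and Varadhan \cite{LPV}. If $H$ is also convex, then $v^\gl-g/\gl$ converges, by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Without convexity the second statement is false \cite{Zi}.

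The second statement was carried over to linearly coupled systems in \cite{DZ2,I1} and to nonlinear convex couplings by Ishii and Jin \cite{IJ}; see \cite{I2} for a counterexample with nonconvex coupling. The theorem of \cite{IJ} assumes that $H[u]=0$ has a solution, which amounts to assuming that $v^\gl$ stays bounded. As explained there, one cannot arrange this by subtracting constants from $H$. The cases in which the growth of $v^\gl$ has been determined concern linear couplings that are irreducible or constant \cite{CLLN,DZ1,I1}, and \cite{I1} leaves open what the ergodic problem $H[u]=c$ says about a nonlinear coupling. Homogenization has been proved when the coupling is of order one \cite{CLL,MN}, and when a fast coupling forces all components to a common limit \cite{MT,Fe}. Thus, for general monotone systems, the first level of the theory has been missing. Our purpose is to supply it, and then to determine how much of the second level survives.

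We now list the hypotheses. The first four are those of \cite{IJ}. We use the maximum norm on $\R^m$.
\begin{itemize}
\item[(H1)] $H_i(x,p,u)\to\infty$ as $|p|\to\infty$, uniformly for $x\in\T^n$ and bounded $u$.
\item[(H2)] Each $H_i(x,\cdot,\cdot)$ is convex on $\R^n\times\R^m$.
\item[(H3)] $H_i(x,p,u)\ge H_i(x,p,v)$ whenever $u_i-v_i=\max_j(u_j-v_j)\ge0$.
\item[(H4)] The system $H[u]=0$ has a solution in $C(\T^n)^m$.
\end{itemize}
The monotonicity (H3) is in force throughout the paper, and (H4) is never assumed. A linear function $\eta\cdot u$ satisfies (H3) in the $i$-th equation exactly when $\eta$ lies in
\[
Y_i=\Big\{\eta\in\R^m:\ \eta_j\le0\text{ for }j\ne i,\ \sum_j\eta_j\ge0\Big\}.
\]

We work in three settings. The first is the \emph{convex} one.
\begin{itemize}
\item[(C)] (H1) and (H2) hold.
\end{itemize}
In the \emph{superlinear} setting only the coupling is convex.
\begin{itemize}
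\item[(S)] $H_i(x,p,u)=E_i(x,p,u)+G_i(x,p)$, where $E_i$ is continuous and convex in $(p,u)$, and $G_i\ge0$ is continuous. Moreover, $H_i(x,p,u)\ge\ell(|p|)-C|u|$ for a constant $C$ and a function $\ell$ with $\ell(r)/r\to\infty$ as $r\to\infty$.
\end{itemize}
This covers $G_i(x,p)+F_i(x,u)$ with any continuous superlinear $G_i$ and any $F_i$ convex in $u$. In particular it covers every monotone linear coupling $B(x)u$, whose entries may vanish on arbitrary closed sets. For homogenization we add the following condition.
\begin{itemize}
\item[(S$'$)] For each $R>0$ there is $C_R$ such that, if $0<\theta<1$ and $|h|\le R$,
\[
H_i(x,\theta p+(1-\theta)h,\theta u)\le\theta H_i(x,p,u)+C_R(1-\theta).
\]
\end{itemize}
It holds when $G_i$ is convex in $p$, and also for Hamiltonians such as $G_i=(|p|^2-1)^2+V_i(x)$; see Remark \ref{rem:S}.

In the \emph{tame} setting, denoted by (T), there is no convexity. We fix an o-minimal structure on the real field \cite{vdD}; the reader may take ``definable'' to mean ``semialgebraic''. We assume that there are constants $\kappa,\Lambda>0$ and moduli of continuity $\omega_R$ with the following properties.
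\begin{itemize}
\item[(T1)] $|H_i(x,p,u)-H_i(y,q,v)|\le\omega_R(|x-y|+|p-q|)+\Lambda|u-v|$ if $|p|,|q|\le R$.
\item[(T2)] $H_i(x,p,u)\ge H_i(x,0,u)+\kappa|p|-\Lambda$.
\item[(T3)] For each fixed $(x,p,i)$, the function $H_i(x,p,\cdot)$ is a uniform limit on $\R^m$ of definable functions.
\end{itemize}
No definability in $(x,p)$ is required. The main example is the Isaacs system
\begin{equation}\label{isaacs}
H_i(x,p,u)=\max_{\alpha\in A}\min_{\beta\in B}\big[G_i^{\alpha\beta}(x,p)+\eta_i^{\alpha\beta}\cdot u\big].
\end{equation}
Here $A$ and $B$ are compact semialgebraic sets, the switching rates $\eta_i^{\alpha\beta}\in Y_i$ are continuous and semialgebraic in $(\alpha,\beta)$, and $G_i^{\alpha\beta}(x,p)\ge\kappa|p|-C$ is merely continuous in all its variables. To check (T3), approximate $G_i^{\alpha\beta}(x,p)$ by polynomials in $(\alpha,\beta)$.

Our results are as follows.
\begin{enumerate}
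\item In each of the settings (C), (S) and (T), the whole family $\gl v^\gl$ converges uniformly to a limit $g$ (Theorem \ref{thm:vd}).
\item Under (T), or under (S) and (S$'$), the whole family $u^\ep$ converges uniformly (Theorem \ref{thm:hom}). In the latter case the components group into classes, and the limit is the maximal solution of one effective inequality per class, subject to a convex constraint that links the classes (Theorem \ref{thm:eff}).
\item If $A$ and $B$ in \eqref{isaacs} are finite, then $v^\gl-g/\gl$ is bounded. If the system is also convex, then $v^\gl-g/\gl$ converges (Theorem \ref{thm:pl}). For piecewise linear couplings this removes (H4) from the theorem of \cite{IJ}.
\item For general convex systems $v^\gl-g/\gl$ can be bounded and divergent, even though the ergodic problem is solvable (Example \ref{ex:second}). The first result is false if one drops superlinearity from (S), or (T3) from (T) (Example \ref{ex:first}).
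\end{enumerate}

The usual proof of homogenization solves a cell problem and derives an effective equation. Here the cell problem may have no solution, and under (S) the gradients of $u^\ep$ may blow up. We use a one-sided substitute: \emph{approximate subcorrectors that exist along one sequence of scales exist at all small scales}. For a convex coupling this follows by translating in a recession direction, and for a tame coupling it follows from o-minimality. It allows us to compare two subsequential limits directly with each other.

Several ideas come from control theory and game theory. In the setting (C), our proof of convergence and our formula for $g$ adapt to systems the argument of Cannarsa, Gaubert, Mendico and Quincampoix \cite{CGMQ} for deterministic control and Markov decision processes; see also \cite{Re,BQR}. Semialgebraic and o-minimal methods for games with finitely many states are due to Bewley and Kohlberg \cite{BK} and to Bolte, Gaubert and Vigeral \cite{BGV}, and the approximation in (T3) follows \cite{BGV}. Those proofs show that the discounted value is a definable function of $\gl$. That route is not available for \eqref{Pl}, where the state space is infinite and the dependence on $(x,p)$ is arbitrary. Theorem \ref{thm:pl} is a counterpart for partial differential equations of the finite-dimensional theorems of Blackwell \cite{Bl} and Kohlberg \cite{Ko}. We also use the perturbed test functions of Evans \cite{Ev}. We do not treat the Cauchy problem associated with \eqref{Qe}, which has an initial layer \cite{MT}, and we do not know whether (S$'$) is needed.

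Section 2 collects a priori estimates, and Section 3 proves the change of scale for tame couplings. Sections 4 and 5 contain the convergence theorems for \eqref{Pl} and \eqref{Qe}. The effective system is identified in Section 6. Section 7 concerns the second term in the expansion of $v^\gl$, and Section 8 contains the counterexamples.

\section{Preliminaries}

We write $\1=(1,\ldots,1)$, denote the supremum norm by $\|\cdot\|$, and read inequalities between vectors componentwise. Functions on $\T^n$ are identified with periodic functions on $\R^n$. Differential inequalities are meant in the viscosity sense, and $D^+$, $D^-$ denote super- and subdifferentials. A Lipschitz subsolution satisfies its inequality at all points of differentiability. Conversely, if the Hamiltonian is convex in $p$, a Lipschitz function that satisfies the inequality almost everywhere is a subsolution.

By (H3), for $t\ge0$ and $j\ne i$,
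\begin{equation}\label{mono}
H_i(x,p,u+t\1)\ge H_i(x,p,u),\qquad H_i(x,p,u+te_j)\le H_i(x,p,u).
\end{equation}
Each of (C), (S) and (T) implies (H1). We shall use two known results.

\begin{theorem}[{\cite[Sections 2 and 5]{IJ}; see also \cite{IK}}]\label{thm:IJ}
Assume \emph{(H1)} and \emph{(H3)}.

\noindent\emph{(i)} For $\gl>0$, problem \eqref{Pl} has a unique solution $v^\gl\in\Lip(\T^n)^m$, and every continuous subsolution lies below every continuous supersolution.

\noindent\emph{(ii)} If \emph{(H2)} and \emph{(H4)} also hold, then $v^\gl$ converges uniformly as $\gl\to0+$.
\end{theorem}

Part (i) applies to \eqref{Qe} as well. Together with \eqref{mono} it shows that, for $\gs\ge0$ and $w\in C(\T^n)^m$,
\begin{equation}\label{comp}
\gl w+H[w]\le\gs\1\quad\Longrightarrow\quad \gl v^\gl\ge\gl w-\gs\1 .
\end{equation}
The symmetric statement holds for supersolutions. In particular, $\|\gl v^\gl\|\le C_0:=\|H(\cdot,0,0)\|$.

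\begin{lemma}\label{lem:rec}
Let $\Phi:\R^N\to\R$ be convex and suppose that $\sup_{s>0}\Phi(s\zeta)<\infty$. Then $\Phi(\xi+t\zeta)\le\Phi(\xi)$ for all $\xi\in\R^N$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $\theta\to0+$ in $\Phi((1-\theta)\xi+t\zeta)\le(1-\theta)\Phi(\xi)+\theta\Phi(t\zeta/\theta)$.
\end{proof}

In the setting (S) we put
\[
K=\{z\in\R^m:\ H(x,p,u+z)\le H(x,p,u)\text{ for all }x,p,u\}.
\]
By Lemma \ref{lem:rec}, $z\in K$ if and only if $\sup_{s>0}E_i(x,0,sz)<\infty$ for all $(x,i)$. Hence $K$ is a closed convex cone. For a linear coupling, $K=\{z: B(x)z\le0\text{ for all }x\}$.

\begin{lemma}\label{lem:S}
Assume \emph{(S)}. Let $\ep_k\to0+$, and let $v^k\in\Lip(\R^n)^m$ satisfy $\|\ep_kv^k\|\le M$ and $H[v^k]\le M\1$ in $\R^n$. Then $\ep_k\|Dv^k\|\to0$. If $\ep_kv^k(y_k)\to z$ for some points $y_k$, then $z\in K$.
\end{lemma}

\begin{proof}
We have $\ell(|Dv_i^k|)\le M+CM/\ep_k$ a.e., which gives the first claim. Since $G_i\ge0$ and $E_i$ is convex, there is a constant $C_1$ such that
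\begin{equation}\label{scaled}
E_i\big(y,s\ep_kDv_i^k(y),s\ep_kv^k(y)\big)\le C_1\quad\text{a.e., whenever }0<s\ep_k\le1 .
\end{equation}
Fix $y\in\T^n$ and $s>0$. Evaluate \eqref{scaled} at points that stay within bounded distance of $y_k$ and converge to $y$ modulo $\Z^n$. By the first claim we obtain $E_i(y,0,sz)\le C_1$. Thus $z\in K$.
\end{proof}

In the tame setting the gradients are bounded, although the differences between components need not be.

\begin{lemma}\label{lem:T}
Assume \emph{(H3)}, \emph{(T1)} and \emph{(T2)}. Let $v\in\Lip(\R^n)^m$ be bounded and satisfy
\[
-M\1\le H[v]\le M\1\ \text{ in }\R^n,\qquad |v(y+k)-v(y)|\le L|k|\ \text{ for }y\in\R^n,\ k\in\Z^n .
\]
Then $\|Dv\|\le C$, where $C$ depends only on $H$, $M$ and $L$.
\end{lemma}

\begin{proof}
Put $F_i(u)=H_i(0,0,u)$, $\psi(y)=(1+|y|^2)^{1/2}-1$ and $L'=L+1$. Define
\[
w_j(y)=\min_{y'\in\R^n}\big[v_j(y')+L'\psi(y-y')\big],\qquad d_j=v_j-w_j\ge0,\qquad \Delta=\max_j\|d_j\| .
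\]
Each $w_j$ is $L'$-Lipschitz. Fix $(y,i)$ and let $y^*$ be a minimizer for $w_i(y)$. Choose $k\in\Z^n$ with $|y^*+k-y|\le\sqrt n$. Comparing $y^*$ with $y^*+k$ gives
\[
L'(|y-y^*|-1)\le L(|y-y^*|+\sqrt n)+L'\sqrt n .
\]
Hence $|y-y^*|\le R_0$ with $R_0=R_0(n,L)$. Since $v_i(y^*)\le w_i(y)$, we also have
\begin{equation}\label{dstar}
d_i(y^*)\le w_i(y)-w_i(y^*)\le L'R_0 .
\end{equation}

The set $D^-v_i(y^*)$ contains a vector of norm at most $L'$. So the supersolution inequality and (T1) give $F_i(v(y^*))\ge-C$. Moreover, $w(y)-v(y^*)\le L'\psi(y-y^*)\1$, with equality in the $i$-th component. By (H3),
\[
F_i(w(y))\ge F_i(v(y^*))\ge-C .
\]
Raise the $i$-th component of $v(y)$ by $\Delta-d_i(y)$. The resulting vector exceeds $w(y)$ by at most $\Delta$ in every component, and by exactly $\Delta$ in the $i$-th. By (H3) and (T1),
\[
F_i(v(y))\ge F_i(w(y))-\Lambda(\Delta-d_i(y))\ge-C-\Lambda(\Delta-d_i(y)).
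\]
This holds for all $(y,i)$. The subsolution inequality and (T2) now yield
\begin{equation}\label{gron}
|Dv_i|\le C(1+\Delta-d_i)\quad\text{a.e.}
\end{equation}
The same bound holds for $|Dd_i|$, with a larger $C$. Therefore $\log(1+\Delta-d_i)$ is $C$-Lipschitz. Choose $(y,i)$ with $d_i(y)\ge\Delta-1$. Then $\Delta-d_i(y^*)\le2e^{CR_0}$, and \eqref{dstar} bounds $\Delta$. The lemma follows from \eqref{gron}.
\end{proof}

\begin{remark}\label{rem:S}
Under (S), the convex part $E_i$ satisfies the inequality in (S$'$). So (S$'$) holds if $G_i$ is convex in $p$. It also holds if $G_i$ is $C^1$ in $p$ and $p\cdot D_pG_i-G_i-R|D_pG_i|$ is bounded below for every $R$. Indeed, with $p_\theta=\theta p+(1-\theta)h$,
\[
\frac{d}{d\theta}\,\frac{G_i(x,p_\theta)}{\theta}=\frac{(p_\theta-h)\cdot D_pG_i(x,p_\theta)-G_i(x,p_\theta)}{\theta^2}\ge-\frac{C_R}{\theta^2},
\]
and it suffices to integrate from $\theta$ to $1$. This criterion covers all polynomials in $p$ with continuous coefficients and positive definite leading form.
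\end{remark}

\section{Change of scale: the tame case}

We need only the basic properties of an o-minimal structure. Semialgebraic sets are definable. Definable sets are stable under Boolean operations, products and projections. Every definable subset of $\R$ is a finite union of points and intervals. In particular, a definable set that contains a sequence $\ep_k\to0+$ contains an interval $(0,\ep_0)$.

The next lemma is the only place where (T3) is used. Its point is that one fixed profile $b$ serves at every small scale, and only a constant vector has to be adjusted.

\begin{lemma}\label{lem:transfer}
Assume \emph{(T)}. Let $J\subset\I$, $P\in\R^n$, $z,c\in\R^m$ and $\gs,R>0$. Suppose that $\ep_k\to0+$ and that $\chi^k\in\Lip(\T^n)^m$ have $R$-Lipschitz components and satisfy
\[
\|\ep_k\chi^k-z\|\le\gs,\qquad H_i(y,P+D\chi_i^k,\chi^k)\le c_i+\gs\ \text{ in }\T^n\ \text{ for }i\in J .
\]
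Then there are $b\in\Lip(\T^n)^m$, with $R$-Lipschitz components, and $\ep_0>0$ with the following property. For every $\ep\in(0,\ep_0)$ there is $a\in\R^m$ such that
\[
|\ep a-z|\le\gs,\qquad H_i(y,P+Db_i,b+a)\le c_i+6\gs\ \text{ in }\T^n\ \text{ for }i\in J .
\]
\end{lemma}

\begin{proof}
Put $a^k=\chi^k(0)$ and $b^k=\chi^k-a^k$. Let $Q$ be the compact set of all $\zeta=(y,q,w)\in\T^n\times\R^n\times\R^m$ with $|q|\le R$ and $|w|\le R\sqrt n$. For $i\in J$, $a\in\R^m$ and $\zeta\in Q$, set
\[
\Phi_i(a,\zeta)=\max\{H_i(y,P+q,a+w),\,c_i\}.
\]
By (T1), the functions $\Phi_i(a,\cdot)$ have a modulus of continuity independent of $a$. So there is a finite set $Q_0\subset Q$ such that every $\zeta\in Q$ has a companion $\zeta'\in Q_0$ with
\begin{equation}\label{net}
|\Phi_i(a,\zeta)-\Phi_i(a,\zeta')|\le\gs\quad\text{for all }a\in\R^m,\ i\in J .
\end{equation}

At a maximum point $y$ of $b_i^k$ we have $c_i\le\Phi_i(a^k,(y,0,b^k(y)))\le c_i+\gs$. Hence the functions $\Phi_i(a^k,\cdot)$ are bounded on $Q$ uniformly in $k$. After passing to a subsequence and relabeling, we may assume that
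\[
|\Phi_i(a^k,\zeta)-\Phi_i(a^1,\zeta)|\le\gs\quad\text{for all }k,\ i\in J,\ \zeta\in Q_0 .
\]
By (T3), for $i\in J$ and $\zeta\in Q_0$ there is a definable function $\Psi_{i,\zeta}$ on $\R^m$ with $\|\Psi_{i,\zeta}-\Phi_i(\cdot,\zeta)\|\le\gs$. Let $S$ be the set of all $\ep>0$ for which some $a\in\R^m$ satisfies
\[
|\ep a-z|\le\gs,\qquad \Psi_{i,\zeta}(a)\le\Phi_i(a^1,\zeta)+2\gs\ \text{ for }i\in J,\ \zeta\in Q_0 .
\]
These are finitely many definable conditions, so $S$ is definable. It contains every $\ep_k$, as the choice $a=a^k$ shows. Hence it contains an interval $(0,\ep_0)$.

Let $\ep\in(0,\ep_0)$ and let $a$ be as in the definition of $S$. Then $\Phi_i(a,\cdot)\le\Phi_i(a^1,\cdot)+3\gs$ on $Q_0$. By \eqref{net}, $\Phi_i(a,\cdot)\le\Phi_i(a^1,\cdot)+5\gs$ on $Q$. Take $b=b^1$. If $i\in J$ and $q\in D^+b_i(y)$, then $\zeta=(y,q,b(y))$ lies in $Q$ and $\Phi_i(a^1,\zeta)\le c_i+\gs$. Thus $H_i(y,P+q,b(y)+a)\le c_i+6\gs$.
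\end{proof}

\section{A convergence result for the rescaled solutions}

In the setting (C), let $\cK$ be the set of all $\phi\in\Lip(\T^n)^m$ such that, for a.e.\ $x$,
\[
H_i(x,p+tD\phi_i(x),u+t\phi(x))\le H_i(x,p,u)\quad\text{for all }i,\ p,\ u\text{ and }t\ge0 .
\]
In the setting (S), let $\cK=K$, regarded as a set of constant functions.

\begin{theorem}\label{thm:vd}
Assume \emph{(H3)} and one of \emph{(C)}, \emph{(S)}, \emph{(T)}. Then $\gl v^\gl$ converges uniformly, as $\gl\to0+$, to a function $g\in\Lip(\T^n)^m$. Under \emph{(S)} or \emph{(T)}, $g$ is a constant vector. Under \emph{(C)} or \emph{(S)}, $g$ is the largest $\phi\in\cK$ with the following property:
\begin{equation}\label{char}
\text{for every $\gd>0$ there is $\chi\in\Lip(\T^n)^m$ with }\ \phi+H[\chi]\le\gd\1 .
\end{equation}
\end{theorem}

The components of $g$ are in general different from each other. Under (C) they can depend on $x$; see Example \ref{ex:first}.

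\begin{proof}
\emph{Step 1: compactness.} Recall that $\|\gl v^\gl\|\le C_0$. Under (S) or (T), Lemma \ref{lem:S} or Lemma \ref{lem:T} gives $\gl\|Dv^\gl\|\to0$.

Under (C), convexity and coercivity give $H_i(x,p,0)\ge\kappa|p|-C$ for some $\kappa>0$. For $u\ne0$ and $\theta=1/(1+|u|)$, convexity also gives
\[
H_i(x,\theta p,0)\le\theta H_i(x,p,u)+(1-\theta)H_i(x,0,-u/|u|).
\]
Hence $H_i(x,p,u)\ge\kappa|p|-C'(1+|u|)$, and $\gl v^\gl$ is equi-Lipschitz for $\gl\le1$.

In all cases, therefore, every sequence of discount factors tending to zero has a subsequence $\gl_k$ along which $\gl_kv^{\gl_k}$ converges uniformly. The limit $g$ is Lipschitz, and it is constant under (S) or (T). It suffices to prove that, for every such $g$,
\begin{equation}\label{liminf}
\liminf_{\gl\to0+}\gl v^\gl\ge g .
\end{equation}
Indeed, any two subsequential limits then dominate each other.

\emph{Step 2: the settings} (C) \emph{and} (S). We claim that $g\in\cK$. Under (S) this is Lemma \ref{lem:S}. Under (C), the estimate \eqref{scaled} holds with $E=H$, $\ep_k=\gl_k$ and $v^k=v^{\gl_k}$. By convexity and stability, $H[sg]\le C_1\1$ for every $s>0$. We apply Lemma \ref{lem:rec} at each point of differentiability of $g$, and the claim follows. Also, $g$ satisfies \eqref{char}, with $\chi=v^{\gl_k}$ and $k$ large.

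Now let $\phi\in\cK$ satisfy \eqref{char}. Fix $\gd$ and the corresponding $\chi$, and put $w=\chi+\phi/\gl$. Then $\phi+H[w]\le\gd\1$. Under (C) this holds almost everywhere, hence in the viscosity sense. Under (S) it holds because $w-\chi$ is a constant vector in $K$. So $\gl w+H[w]\le(\gd+\gl\|\chi\|)\1$, and \eqref{comp} gives
\[
\gl v^\gl\ge\phi-(\gd+2\gl\|\chi\|)\1 .
\]
This proves both \eqref{liminf} and the characterization of $g$.

\emph{Step 3: the setting} (T). Fix $\gs>0$. For large $k$, the functions $\chi^k=v^{\gl_k}$ satisfy the hypotheses of Lemma \ref{lem:transfer} with $J=\I$, $P=0$, $z=g$ and $c=-g$. So there is $b$ such that, for all small $\gl$ and a suitable $a=a(\gl)$,
\[
|\gl a-g|\le\gs,\qquad\gl(b+a)+H[b+a]\le(7\gs+\gl\|b\|)\1 .
\]
By \eqref{comp}, $\gl v^\gl\ge g-(8\gs+2\gl\|b\|)\1$. Letting $\gl\to0$ and then $\gs\to0$ gives \eqref{liminf}.
\end{proof}

\section{Homogenization}

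In this section we assume (H3), together with either (T) or both (S) and (S$'$). The following notion replaces the effective equation.

\begin{definition}\label{def:adm}
Let $J\subset\I$ be nonempty, $z,c\in\R^m$ and $P\in\R^n$. We call $(J,z,P,c)$ \emph{admissible} if for every $\gd>0$ there are $b\in\Lip(\T^n)^m$ and $r>0$ with the following property. For each $\ep\in(0,r)$ there is $a\in\R^m$ such that $|\ep a-z|\le\gd$ and
\begin{equation}\label{adm}
H_i(y,P+h+q,b(y)+a)\le c_i+\gd
\end{equation}
for all $i\in J$, $y\in\T^n$, $q\in D^+b_i(y)$ and $|h|\le r$.

A function $w\in C(\T^n)^m$ is an \emph{effective subsolution} if
\[
\big(J,\,w(x),\,D\gf(x),\,f(x)-w(x)\big)
\]
is admissible whenever $\gf$ is $C^1$ near $x$ and $w_i-\gf$ has a local maximum at $x$ for every $i\in J$.
\end{definition}

\begin{theorem}\label{thm:hom}
Assume \emph{(H3)}, and either \emph{(T)} or both \emph{(S)} and \emph{(S$'$)}. Let $f\in\Lip(\T^n)^m$. Then the solution $u^\ep$ of \eqref{Qe} converges uniformly as $\ep\to0$. The limit is Lipschitz continuous and is the largest effective subsolution.
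\end{theorem}

By comparison, the map $f\mapsto u^\ep$ is nonexpansive in the supremum norm. So the convergence extends to every continuous $f$.

We call $u$ a \emph{limit point} if $u^{\ep_k}\to u$ uniformly for some sequence $\ep_k\to0$.

\begin{lemma}\label{lem:cpt}
Every sequence $\ep\to0$ has a subsequence along which $u^\ep$ converges uniformly to a Lipschitz function. Under \emph{(T)}, $\|Du^\ep\|$ is bounded. Under \emph{(S)}, every limit point takes its values in $K$.
\end{lemma}

\begin{proof}
Comparison gives $\|u^\ep\|\le C_0+\|f\|$. Let $L$ be a Lipschitz constant of $f$. For $k\in\Z^n$, the function $u^\ep(\cdot+\ep k)$ solves \eqref{Qe} with right-hand side $f(\cdot+\ep k)$. Hence $|u^\ep(x+\ep k)-u^\ep(x)|\le L\ep|k|$, and so
\[
|u^\ep(x)-u^\ep(x')|\le L|x-x'|+\ep\sqrt n\,(L+\|Du^\ep\|).
\]
The function $v(y)=u^\ep(\ep y)/\ep$ solves $H[v]=(f-u^\ep)(\ep y)$. Thus Lemma \ref{lem:T} or Lemma \ref{lem:S} applies to it. In either case $\ep\|Du^\ep\|\to0$, and all the claims follow.
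\end{proof}

\begin{lemma}\label{lem:sub}
Every limit point is an effective subsolution.
\end{lemma}

\begin{proof}
Let $u=\lim u^{\ep_k}$, and write $\ep=\ep_k$. Suppose that $u_i-\gf$ has a local maximum at $x_0$ for every $i\in J$. Put $z=u(x_0)$, $P=D\gf(x_0)$ and $c=f(x_0)-z$. We may assume that these maxima are strict and that $\gf(x_0)=0$.

\emph{Step 1: periodic subsolutions.} Fix $\gs\in(0,1)$. Choose a closed ball $U\subset\R^n$, with center $x_0$ and radius $\rho$, on which the maxima are strict and global and
\[
|\gf|,\quad|D\gf-P|,\quad|u-z|,\quad|f-f(x_0)|\ \le\ \gs/4 .
\]
Put $\psi=\gf+\gs/4$, so that $0\le\psi\le\gs/2$ on $U$. For large $k$ define $\chi=\chi^k$ by
\[
\ep\chi_i(y)=
\begin{cases}
\max\{(u_i^\ep-\psi)(x):\ x\in U\cap\ep(y+\Z^n)\}&\text{if }i\in J,\\[2pt]
\max_U(u_i^\ep-\psi)&\text{if }i\notin J .
\end{cases}
\]
Then $\chi$ is periodic, and $\|\ep\chi-z\|\le\gs$ for large $k$.

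Let $i\in J$. Each set $\ep(y+\Z^n)$ has a point within $\ep\sqrt n$ of $x_0$, and the maximum of $u_i-\psi$ at $x_0$ is strict. So for large $k$, and for all $y$, every maximizer $x$ in the definition of $\chi_i(y)$ satisfies $|x-x_0|<\rho/2$. Hence, for $|y'-y|<\rho/(2\ep)$,
\[
\ep\chi_i(y')\ge(u_i^\ep-\psi)\big(x+\ep(y'-y)\big),
\]
with equality at $y'=y$. It follows that $\chi_i$ is Lipschitz with constant $\|Du^\ep\|+|P|+1$. It also follows that $q+D\gf(x)\in D^+u_i^\ep(x)$ whenever $q\in D^+\chi_i(y)$.

Next, $u^\ep(x)/\ep-\chi(y)\le(\psi(x)/\ep)\1$, with equality in the $i$-th component, and $\psi(x)\ge0$. By (H3) and \eqref{Qe},
\[
H_i(y,q+D\gf(x),\chi(y))\le H_i\Big(\frac x\ep,q+D\gf(x),\frac{u^\ep(x)}\ep\Big)\le f_i(x)-u_i^\ep(x).
\]
We have shown the following for large $k$. For all $i\in J$, $y\in\T^n$ and $q\in D^+\chi_i^k(y)$, there is $h_0$ with
\begin{equation}\label{relaxed}
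|h_0|\le\gs,\qquad H_i(y,P+h_0+q,\chi^k(y))\le c_i+\gs .
\end{equation}

\emph{Step 2: the setting} (T). By Lemma \ref{lem:cpt}, the $\chi^k$ are $R$-Lipschitz with $R$ independent of $k$ and $\gs$. Let $\omega=\omega_{R+|P|+1}$ and $\gs'=\gs+\omega(\gs)$. By (T1) and \eqref{relaxed}, the hypotheses of Lemma \ref{lem:transfer} hold with $\gs'$ in place of $\gs$. We obtain $b$ and, at every small scale, a vector $a$ as in that lemma. By (T1) again, for $r\le1$ the left side of \eqref{adm} is at most $c_i+6\gs'+\omega(r)$. Taking $\gs$ and then $r$ small proves admissibility.

\emph{Step 3: the setting} (S), (S$'$). Fix one large $k$, and put $\theta=1-\gs$ and $b=\theta\chi^k$. The elements of $D^+b_i(y)$ are the vectors $\theta q$ with $q\in D^+\chi_i^k(y)$. For $|h|\le\gs$, and with $h_0$ as in \eqref{relaxed},
\[
P+h+\theta q=\theta(P+h_0+q)+(1-\theta)\tilde h,\qquad\tilde h=P+\frac{h-\theta h_0}{\gs}.
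\]
Since $|\tilde h|\le|P|+2$, condition (S$'$) gives
\[
H_i(y,P+h+\theta q,b(y))\le\theta(c_i+\gs)+C_{|P|+2}\,\gs .
\]
By Lemma \ref{lem:cpt}, $z\in K$. So for any $\ep'>0$ this inequality persists when $a=z/\ep'$ is added to $b$. Taking $\gs$ small and $r=\gs$ proves admissibility.
\end{proof}

\begin{lemma}\label{lem:super}
If $w$ is an effective subsolution and $u$ is a limit point, then $w\le u$.
\end{lemma}

\begin{proof}
Let $u=\lim u^{\ep_k}$, and suppose that $d_0:=\max_{i,x}(w_i-u_i)(x)>0$.

\emph{Step 1: choice of the data.} For $\tau>0$, maximize
\[
w_i(x)-u_i(x')-\frac{|x-x'|^2}{2\tau}
\]
over $i\in\I$ and $x,x'\in\R^n$. By periodicity the maximum is attained, say at the pair $(\hat x,\hat x')$. Fix $\tau$ so small that $|f(\hat x)-f(\hat x')|\le d_0/2$. Put
\[
d=\max_i\big(w_i(\hat x)-u_i(\hat x')\big)\ge d_0,\qquad J=\{i:\ w_i(\hat x)-u_i(\hat x')=d\},
\]
and set $z=w(\hat x)$, $P=(\hat x-\hat x')/\tau$ and $c=f(\hat x)-z$. For $i\in J$, the function $w_i-|\cdot-\hat x'|^2/(2\tau)$ has a maximum at $\hat x$. So $(J,z,P,c)$ is admissible.

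Choose $\gd\in(0,d_0/4)$ so small that
\begin{equation}\label{gap}
z_j-u_j(\hat x')<d-2\gd\quad\text{for }j\notin J .
\end{equation}
Let $b$ and $r$ be given by Definition \ref{def:adm}. For large $k$, let $a^k$ be the vector that corresponds to $\ep=\ep_k$.

\emph{Step 2: the perturbed test function.} Let
\[
\gf(x)=-\frac{|\hat x-x|^2}{2\tau}-|x-\hat x'|^2 .
\]
Then $D\gf(\hat x')=P$, and $u_i-\gf$ has a strict global minimum at $\hat x'$ for each $i\in J$. Minimize
\[
u_i^\ep(x)-\gf(x)-\ep\big(b_i(x/\ep)+a_i^k\big)
\]
over $i\in J$ and $|x-\hat x'|\le1$. Along a subsequence the minimizing index is a fixed $i$. Since $\ep b\to0$ uniformly and $\ep a_i^k$ does not depend on $x$, the minimizing points $x^k$ converge to $\hat x'$.

Put $y^k=x^k/\ep$ and $\zeta=\ep(b(y^k)+a^k)-u^\ep(x^k)$. By minimality, $\zeta_i\ge\zeta_j$ for $j\in J$. Moreover, $\zeta_i\ge d-\gd-o(1)$, while $\zeta_j\le z_j-u_j(\hat x')+\gd+o(1)$ for all $j$. By \eqref{gap}, $\zeta_i=\max_{j\in\I}\zeta_j>0$ for large $k$. So (H3) gives
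\begin{equation}\label{order}
H_i\big(y^k,p,u^\ep(x^k)/\ep\big)\le H_i\big(y^k,p,b(y^k)+a^k\big)\quad\text{for all }p .
\end{equation}

\emph{Step 3: the contradiction.} Fix a large $k$. For $s>0$, minimize
\[
u_i^\ep(x)-\gf(x)-\ep b_i(\xi/\ep)+\frac{|x-\xi|^2}{2s}+|x-x^k|^2
\]
over $(x,\xi)$ near $(x^k,x^k)$. The minimizers $(x_s,\xi_s)$ converge to $(x^k,x^k)$ as $s\to0$. With $q_s=(\xi_s-x_s)/s$, we have
\[
q_s\in D^+b_i(\xi_s/\ep),\qquad D\gf(x_s)+q_s-2(x_s-x^k)\in D^-u_i^\ep(x_s).
\]
The $q_s$ are bounded because $b$ is Lipschitz. Let $q$ be a cluster point. Since $|D\gf(x^k)-P|\le r$ for large $k$, we may use $h=D\gf(x^k)-P$ in \eqref{adm}. Passing to the limit in \eqref{Qe} and \eqref{adm}, and using \eqref{order}, we get
\begin{align*}
f_i(x^k)-u_i^\ep(x^k)&\le H_i\big(y^k,D\gf(x^k)+q,u^\ep(x^k)/\ep\big)\\
&\le H_i\big(y^k,D\gf(x^k)+q,b(y^k)+a^k\big)\le f_i(\hat x)-w_i(\hat x)+\gd .
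\end{align*}
Letting $k\to\infty$ gives $d\le|f(\hat x)-f(\hat x')|+\gd<d_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
By Lemmas \ref{lem:sub} and \ref{lem:super}, every limit point is the largest effective subsolution. So there is at most one limit point, and Lemma \ref{lem:cpt} gives the convergence of the whole family.
\end{proof}

\section{The effective system: convex coupling}

In this section we assume (H3) and (S). Call two indices $i,j$ equivalent if $z_i=z_j$ for every $z\in K$. For an equivalence class $\Gamma$ and $z\in K$, let $z_\Gamma$ be the common value of the $z_i$ with $i\in\Gamma$. For $P\in\R^n$ and $\xi\in\R^m$, define $\overline H_\Gamma(P,\xi)\in[-\infty,\infty)$ as the infimum of all $c\in\R$ for which some $\chi\in\Lip(\T^n)^m$ satisfies
\[
H_i(y,P+D\chi_i,\chi)\le c+\xi_i\quad\text{in }\T^n\ \text{ for all }i\in\Gamma .
\]
No inequality is imposed for the indices outside $\Gamma$.

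\begin{theorem}\label{thm:eff}
Assume \emph{(H3)} and \emph{(S)}.

\noindent\emph{(i)} The limit $g$ of $\gl v^\gl$ is the largest $z\in K$ such that $z_\Gamma+\overline H_\Gamma(0,0)\le0$ for every class $\Gamma$.

\noindent\emph{(ii)} If \emph{(S$'$)} also holds and $f$ is Lipschitz, then the limit of $u^\ep$ is the largest $w\in C(\T^n)^m$ such that
\begin{equation}\label{eff}
w(x)\in K\ \text{ for all }x,\qquad w_\Gamma+\overline H_\Gamma(Dw_\Gamma,f(x))\le0\ \text{ in }\T^n\ \text{ for every }\Gamma .
\end{equation}
\end{theorem}

The proof rests on the fact that subcorrectors for different classes can be glued together.

\begin{lemma}\label{lem:glue}
Let a function $\chi^\Gamma\in C(\T^n)^m$ be given for each class $\Gamma$. Then there is $a\in\R^m$ such that the function $b$ defined by $b_i=\chi_i^\Gamma+a_i$ for $i\in\Gamma$ satisfies
\[
H_i(y,p,b(y))\le H_i(y,p,\chi^\Gamma(y))\quad\text{for all }\Gamma,\ i\in\Gamma,\ y,\ p .
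\]
\end{lemma}

\begin{proof}
Let $V$ be the space of vectors that are constant on each class. We first show that $K-K=V$.

By \eqref{mono}, $-\1\in K$. The cone $K$ is also closed under the componentwise maximum $\vee$. Indeed, if $z,z'\in K$ and $z_i\ge z_i'$, then \eqref{mono} gives
\[
H_i(x,p,u+z\vee z')\le H_i(x,p,u+z)\le H_i(x,p,u).
\]
Because of the identity
\[
(z-z')\vee(\zeta-\zeta')=(z+\zeta')\vee(\zeta+z')-(z'+\zeta'),
\]
the vector space $K-K$ is closed under maxima and minima. It contains $\1$ and separates the classes. So for $\Gamma'\ne\Gamma$ it contains a vector equal to $1$ on $\Gamma$ and to $0$ on $\Gamma'$. The positive part of the minimum of these vectors over $\Gamma'$ is the indicator $\1_\Gamma$. Hence $K-K=V$, and $K$ has an interior point $z^*$ relative to $V$.

Let $M=2\max_\Gamma\|\chi^\Gamma\|$. Choose $t>0$ so large that $z^\Gamma:=tz^*-M(\1-\1_\Gamma)\in K$ for every $\Gamma$, and put $a=tz^*$. Then $b\ge\chi^\Gamma+z^\Gamma$, with equality in the components that belong to $\Gamma$. For $i\in\Gamma$, \eqref{mono} gives
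\[
H_i(y,p,b)\le H_i(y,p,\chi^\Gamma+z^\Gamma)\le H_i(y,p,\chi^\Gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
(i) By Lemma \ref{lem:glue}, a vector $z\in K$ satisfies \eqref{char} if and only if $z_\Gamma+\overline H_\Gamma(0,0)\le0$ for every $\Gamma$. So (i) follows from Theorem \ref{thm:vd}.

(ii) Let $u=\lim u^\ep$. It takes its values in $K$ by Lemma \ref{lem:cpt}. Suppose that $u_\Gamma-\gf$ has a local maximum at $x$. We apply Definition \ref{def:adm} with $J=\Gamma$, and use $\chi=b+a$ in the definition of $\overline H_\Gamma$. This gives $\overline H_\Gamma(D\gf(x),f(x))\le-u_\Gamma(x)+\gd$ for every $\gd>0$. So $u$ satisfies \eqref{eff}.

Conversely, let $w$ satisfy \eqref{eff}. By Theorem \ref{thm:hom} it suffices to show that $w$ is an effective subsolution. Suppose that $w_i-\gf$ has a local maximum at $x$ for all $i\in J$. Put $P=D\gf(x)$ and $c=f(x)-w(x)$, and fix $\gd>0$. For each class $\Gamma$ that meets $J$, \eqref{eff} provides a Lipschitz function $\chi^\Gamma$ with
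\[
H_i(y,P+D\chi_i^\Gamma,\chi^\Gamma)\le c_i+\gd/2\quad\text{for }i\in\Gamma .
\]
For the other classes take $\chi^\Gamma=0$. Lemma \ref{lem:glue} yields $b$ with $H_i(y,P+Db_i,b)\le c_i+\gd/2$ for $i\in J$. Since $b$ is Lipschitz and $H$ is uniformly continuous on compact sets, \eqref{adm} holds with $a=0$ and a small $r$. As $w(x)\in K$, it also holds with $a=w(x)/\ep$ for every $\ep>0$.
\end{proof}

\begin{example}
A linear coupling can produce an obstacle and a degenerate effective Hamiltonian. Let
\[
H_1=|p|^2+\sin^2(\pi y_1)\,(u_1-u_2),\qquad H_2=|p|^2 .
\]
Then $K=\{z_1\le z_2\}$ and the classes are $\{1\}$ and $\{2\}$. We have
\[
\overline H_{\{1\}}(P,\xi)=P_2^2+\cdots+P_n^2-\xi_1 .
\]
For the lower bound, average the defining inequality over $(y_2,\ldots,y_n)$ and let $y_1\to0$. For the upper bound, take a smooth $\chi_1=\chi_1(y_1)$ with $\chi_1'=-P_1$ near $y_1=0$, and let $\chi_2$ be a large constant. Thus the limit $u_2$ solves $u_2+|Du_2|^2=f_2$, and $u_1$ is the largest subsolution of
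\[
\max\Big\{u_1+\sum_{j\ge2}(\partial_{x_j}u_1)^2-f_1,\ u_1-u_2\Big\}=0 .
\]
\end{example}

\section{The second term of the expansion}

\begin{theorem}\label{thm:pl}
Let $H$ have the form \eqref{isaacs}, where $A$ and $B$ are finite, $\eta_i^{\alpha\beta}\in Y_i$, and the $G_i^{\alpha\beta}\ge\kappa|p|-C$ are continuous. Let $g=\lim\gl v^\gl$.

\noindent\emph{(i)} There is $w\in\Lip(\T^n)^m$ such that
\begin{equation}\label{halfline}
g+H[w+tg]=0\quad\text{for all }t\ge0 .
\end{equation}
Moreover, $\|v^\gl-g/\gl\|\le2\|w\|$ for all $\gl>0$.

\noindent\emph{(ii)} If $B$ is a single point and the $G_i^{\alpha}$ are convex in $p$, then $v^\gl-g/\gl$ converges uniformly as $\gl\to0+$.
\end{theorem}

\begin{proof}
(i) Conditions (H3) and (T) hold, so $g$ is constant and the $v^\gl$ are equi-Lipschitz by Lemma \ref{lem:T}. Choose $\gl_k\to0$ such that, with $a^k=v^{\gl_k}(0)$, the functions $v^{\gl_k}-a^k$ converge uniformly. Let $\cY$ be the finite set of all the vectors $\eta_i^{\alpha\beta}$. We may assume that $\eta\cdot a^k$ has a limit in $[-\infty,\infty]$ for each $\eta\in\cY$. Split $\cY$ into $\cY_0$, $\cY_+$ and $\cY_-$ according as this limit is finite, $+\infty$ or $-\infty$.

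Let $\nu^k$ be the orthogonal projection of $a^k$ onto $N=\cY_0^\perp$. Then $a^k-\nu^k$ lies in the span of $\cY_0$, and its scalar products with the elements of $\cY_0$ converge. So $a^k-\nu^k$ converges, and $b^k:=v^{\gl_k}-\nu^k$ converges uniformly to a Lipschitz function $b$. Furthermore, $\eta\cdot\nu^k\to\pm\infty$ for $\eta\in\cY_\pm$, and $\gl_k\nu^k\to g$. Hence
\begin{equation}\label{signs}
g\in N,\qquad\pm\eta\cdot g\ge0\ \text{ for }\eta\in\cY_\pm .
\end{equation}

Define $\widehat H_i$ by \eqref{isaacs}, with the bracket replaced by $\pm\infty$ whenever $\eta_i^{\alpha\beta}\in\cY_\pm$. Whether $\widehat H_i(x,p,u)$ is finite depends only on $i$. Let $R$ bound all the $|b^k|$ and $|Db_i^k|$. Let $M$ be any number larger than $C_0$ that bounds the absolute values of the brackets in \eqref{isaacs} for $|p|,|u|\le R$. Suppose that
\begin{equation}\label{far}
\nu\in N,\qquad\pm\eta\cdot\nu\ge2M+1\ \text{ for }\eta\in\cY_\pm .
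\end{equation}
Truncation to the interval $[-M-1,M+1]$ commutes with maxima and minima. So $H_i(x,p,u+\nu)$ and $\widehat H_i(x,p,u)$ have the same truncation for $|p|,|u|\le R$.

For large $k$ the vector $\nu^k$ satisfies \eqref{far}, and $|H_i(x,Db_i^k,b^k+\nu^k)|\le C_0$ a.e. Hence $\widehat H_i$ is finite. It follows that $|\widehat H_i|\le M$ for $|p|,|u|\le R$, and that under \eqref{far}
\begin{equation}\label{exact}
H(x,p,u+\nu)=\widehat H(x,p,u)\quad\text{for }|p|,|u|\le R .
\end{equation}
Thus $\gl_kv^{\gl_k}+\widehat H[b^k]=0$ for large $k$, and $g+\widehat H[b]=0$ by stability. Fix one large $k$ and put $w=b+\nu^k$. By \eqref{signs}, the vector $\nu^k+tg$ satisfies \eqref{far} for all $t\ge0$. So \eqref{exact} gives \eqref{halfline}.

By \eqref{mono} and \eqref{halfline}, the functions $w+g/\gl\pm\|w\|\1$ are a supersolution and a subsolution of \eqref{Pl}. This gives the bound on $v^\gl-g/\gl$.

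(ii) Evaluating \eqref{halfline} at a point of differentiability and letting $t\to\infty$, we find that $\max_\alpha\eta_i^\alpha\cdot g=0$ for each $i$. Put
\[
H_i^g(x,p,u)=g_i+\max\big\{G_i^\alpha(x,p)+\eta_i^\alpha\cdot u:\ \alpha\in A,\ \eta_i^\alpha\cdot g=0\big\}.
\]
Since $A$ is finite, $g+H(x,p,u+g/\gl)=H^g(x,p,u)$ on any given bounded set once $\gl$ is small. The functions $w^\gl=v^\gl-g/\gl$ are bounded and equi-Lipschitz. Hence $\gl w^\gl+H^g[w^\gl]=0$ for small $\gl$. The Hamiltonian $H^g$ satisfies (H1)--(H3). It satisfies (H4) because every subsequential limit of $w^\gl$ solves $H^g[u]=0$. Theorem \ref{thm:IJ}\,(ii) now shows that $w^\gl$ converges.
\end{proof}

For a semialgebraic coupling the remainder may be unbounded. For instance, if $m=1$ and $H=|p|+\max_{0\le a\le1}(a+a^2u)$, then $v^\gl=-1/(2\sqrt\gl)$ for $\gl\le1$; compare the example in \cite[Section 3]{CGMQ}. There is nevertheless an algebraic rate.

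\begin{proposition}\label{prop:rate}
Let $H_i=G_i(x,p)+F_i(u)$ satisfy \emph{(H3)} and \emph{(T)}, with $F$ semialgebraic. Then $\|\gl v^\gl-g\|\le C\gl^\gamma$ for some $C,\gamma>0$ and all small $\gl$.
\end{proposition}

\begin{proof}
We use the theorem that a Hausdorff limit of compact fibers of a bounded semialgebraic family is semialgebraic \cite{MS,LS}. Choose $\gl_k\to0$ such that, with $a^k=v^{\gl_k}(0)$, the functions $v^{\gl_k}-a^k$ converge uniformly to some $b$. Let $Q\subset\R^m$ be a closed cube containing all their values. The maps $F(a^k+\cdot)$ are equi-Lipschitz on $Q$, and they are bounded there by \eqref{Pl} and Lemma \ref{lem:T}. So we may assume that they converge uniformly on $Q$ to a map $\widehat F$. By the quoted theorem, applied to the graphs, $\widehat F$ is semialgebraic. By stability, $g_i+G_i(x,Db_i)+\widehat F_i(b)=0$ for all $i$.

The function
\[
\rho(\gl)=\inf_{a\in\R^m}\Big\{|\gl a-g|+\max_{w\in Q}|F(a+w)-\widehat F(w)|\Big\}
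\]
is semialgebraic, and $\rho(\gl_k)\to0$. Hence $\rho(\gl)\le C\gl^\gamma$ for small $\gl$, with some $\gamma\in(0,1]$. Choose $a$ that attains the infimum up to an error $\gl$. Then $b+a$ solves \eqref{Pl} up to an error $\rho(\gl)+\gl+\gl\|b\|$. The claim follows from \eqref{comp} and its counterpart for supersolutions.
\end{proof}

\section{Counterexamples}

In this section $n=1$, and $\beta:\T\to[0,1]$ is a nonconstant continuous function.

The first example shows that the finiteness of $A$ in Theorem \ref{thm:pl}\,(ii) cannot be dropped. It also shows that (H4) in Theorem \ref{thm:IJ}\,(ii) cannot be replaced by solvability of the ergodic problem, whatever constants are subtracted from $v^\gl$. The rates $a$ and $a^2$ and the lacunary control set are borrowed from the two-player examples in \cite{Vi,Zi,I2}. Here there is only one player.

\begin{example}\label{ex:second}
Let $A=\{0\}\cup\{4^{-k}:k\ge0\}$ and
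\begin{align*}
H_1&=|p|+\max_{a\in A}\big[a(u_1+1)+a^2(u_1-u_2)\big],\\
H_2&=|p|-1,\\
H_3&=|p|+u_3-\beta(x)u_1 .
\end{align*}
This system satisfies (H1)--(H3). Its first two components are constant: $v_2^\gl=1/\gl$ and
\[
v_1^\gl=\min_{a\in A}\frac{a^2/\gl-a}{\gl+a+a^2}=\min_{s\in A/\gl}\frac{s^2-s}{1+s+\gl s^2}\in(-1,0).
\]
By homogeneity, $v_3^\gl=|v_1^\gl|\,W^\gl$, where $W^\gl$ solves $(1+\gl)W+|W'|=-\beta$. As $\gl\to0$, $W^\gl$ converges uniformly to the solution $W^0$ for $\gl=0$, which is not constant. Thus $g=(0,1,0)$, and $v^\gl-g/\gl$ is bounded. The function $w=(-1,0,W^0)$ satisfies \eqref{halfline}. In particular, the ergodic problem $H[w]=-g$ is solvable.

Only the values $s\in(0,1)$ matter in the minimum above, and there the quotient converges uniformly to $(s^2-s)/(1+s)$. Along $\gl=4^{-k}$ the available values are $s=1/4,1/16,\ldots$, and $v_1^\gl\to-3/20$. Along $\gl=2\cdot4^{-k}$ they are $s=1/2,1/8,\ldots$, and $v_1^\gl\to-1/6$. So $v^\gl-g/\gl$ does not converge. The oscillation $\max v_3^\gl-\min v_3^\gl$ does not converge either. Consequently, there are no constant vectors $a(\gl)$ for which $v^\gl-a(\gl)$ converges.
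\end{example}

The second example shows that (H1) and (H3) alone do not imply the convergence of $\gl v^\gl$, even for a linear coupling.

\begin{example}\label{ex:first}
The function $\psi(s)=s\,(2+\sin\log\log(3+|s|))$ is increasing and Lipschitz. For each $\mu\in[1,3]$ choose $\gl_k\to0$ with $2+\sin\log\log(1/\gl_k)=\mu$. Then $\gl_k\psi(s/\gl_k)\to\mu s$ locally uniformly.

(a) Let $H_1=\psi(|p|)+u_1-\beta(x)u_2$ and $H_2=|p|-1$. Then $v_2^\gl=1/\gl$, and $W=\gl v_1^\gl$ solves
\[
(1+\gl)W+\gl\psi(|W'|/\gl)=\beta .
\]
Along $\gl_k$ it converges to the solution of $W+\mu|W'|=\beta$. Two different values of $\mu$ give different solutions, since otherwise $W'=0$ a.e.\ and $\beta$ would be constant. So $\gl v^\gl$ does not converge. This system satisfies all of (S) except superlinearity. It satisfies all of (T) except that the modulus of continuity in $x$ is not uniform in $u$. If $\psi(s)$ is replaced by $s$, we obtain a system in the setting (C) for which $g_1$ is not constant.

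(b) Let $H_1=|p|^2+\psi(u_1)+u_1-u_2$ and $H_2=|p|^2-1$. Then $v^\gl$ is constant in $x$, and $\gl_kv_1^{\gl_k}\to1/(1+\mu)$. So $\gl v^\gl$ does not converge. This system satisfies all of (T) except (T3), and all of (S) except the convexity of the coupling.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK} T. Bewley and E. Kohlberg, \emph{The asymptotic theory of stochastic games}, Math. Oper. Res. \textbf{1} (1976), 197--208.

\bibitem{Bl} D. Blackwell, \emph{Discrete dynamic programming}, Ann. Math. Statist. \textbf{33} (1962), 719--726.

\bibitem{BGV} J. Bolte, S. Gaubert and G. Vigeral, \emph{Definable zero-sum stochastic games}, Math. Oper. Res. \textbf{40} (2015), 171--191.

\bibitem{BQR} R. Buckdahn, M. Quincampoix and J. Renault, \emph{On representation formulas for long run averaging optimal control problem}, J. Differential Equations \textbf{259} (2015), 5554--5581.

\bibitem{CLL} F. Camilli, O. Ley and P. Loreti, \emph{Homogenization of monotone systems of Hamilton-Jacobi equations}, ESAIM Control Optim. Calc. Var. \textbf{16} (2010), 58--76.

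\bibitem{CLLN} F. Camilli, O. Ley, P. Loreti and V. D. Nguyen, \emph{Large time behavior of weakly coupled systems of first-order Hamilton-Jacobi equations}, NoDEA Nonlinear Differential Equations Appl. \textbf{19} (2012), 719--749.

\bibitem{CGMQ} P. Cannarsa, S. Gaubert, C. Mendico and M. Quincampoix, \emph{Analysis of the vanishing discount limit for optimal control problems in continuous and discrete time}, arXiv:2306.07234.

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique, \emph{Convergence of the solutions of the discounted Hamilton-Jacobi equation}, Invent. Math. \textbf{206} (2016), 29--55.

\bibitem{DZ1} A. Davini and M. Zavidovique, \emph{Aubry sets for weakly coupled systems of Hamilton-Jacobi equations}, SIAM J. Math. Anal. \textbf{46} (2014), 3361--3389.

\bibitem{DZ2} A. Davini and M. Zavidovique, \emph{Convergence of the solutions of discounted Hamilton-Jacobi systems}, Adv. Calc. Var. \textbf{14} (2021), 193--206.

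\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem{Fe} B. Fehrman, \emph{Stochastic homogenization of monotone systems of viscous Hamilton-Jacobi equations with convex nonlinearities}, SIAM J. Math. Anal. \textbf{45} (2013), 2441--2476.

\bibitem{I1} H. Ishii, \emph{The vanishing discount problem for monotone systems of Hamilton-Jacobi equations. Part 1: linear coupling}, Math. Eng. \textbf{3} (2021); arXiv:1903.00244.

\bibitem{I2} H. Ishii, \emph{An example in the vanishing discount problem for monotone systems of Hamilton-Jacobi equations}, arXiv:2006.02769.

\bibitem{IJ} H. Ishii and L. Jin, \emph{The vanishing discount problem for monotone systems of Hamilton-Jacobi equations. Part 2: Nonlinear coupling}, Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:1906.07979.

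\bibitem{IK} H. Ishii and S. Koike, \emph{Viscosity solutions for monotone systems of second-order elliptic PDEs}, Comm. Partial Differential Equations \textbf{16} (1991), 1095--1128.

\bibitem{Ko} E. Kohlberg, \emph{Invariant half-lines of nonexpansive piecewise-linear transformations}, Math. Oper. Res. \textbf{5} (1980), 366--372.

\bibitem{LS} J.-M. Lion and P. Speissegger, \emph{A geometric proof of the definability of Hausdorff limits}, Selecta Math. (N.S.) \textbf{10} (2004), 377--390.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, \emph{Homogenization of Hamilton-Jacobi equations}, unpublished manuscript, 1987.

\bibitem{MS} D. Marker and C. Steinhorn, \emph{Definable types in o-minimal theories}, J. Symbolic Logic \textbf{59} (1994), 185--198.

\bibitem{MN} H. Mitake and P. Ni, \emph{Rate of convergence for homogenization of nonlinear weakly coupled Hamilton-Jacobi systems}, arXiv:2412.06428.

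\bibitem{MT} H. Mitake and H. V. Tran, \emph{Homogenization of weakly coupled systems of Hamilton-Jacobi equations with fast switching rates}, Arch. Ration. Mech. Anal. \textbf{211} (2014), 733--769.

\bibitem{Re} J. Renault, \emph{Uniform value in dynamic programming}, J. Eur. Math. Soc. \textbf{13} (2011), 309--330.

\bibitem{Vi} G. Vigeral, \emph{A zero-sum stochastic game with compact action sets and no asymptotic value}, Dyn. Games Appl. \textbf{3} (2013), 172--186.

\bibitem{Zi} B. Ziliotto, \emph{Convergence of the solutions of the discounted Hamilton-Jacobi equation: a counterexample}, J. Math. Pures Appl. (9) \textbf{128} (2019), 330--338.

\end{thebibliography}

\end{document}
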